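\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\chi_{\ell}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\stepname}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{\bfseries Cocktail party graphs are\\ enumeratively chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cocktail party graph} $K_{2*k}$ is the complete multipartite graph with $k$ parts of
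size two. Erd\H{o}s, Rubin and Taylor showed that it is $k$-choosable. We prove the counting form
of their theorem: for all $k$ and $r$, it has at least as many colourings from any lists of size
$r$ as from identical lists of size $r$. This answers a question of Allred et al. We also
determine the choice number of every complete $k$-partite graph with parts of size at most three:
if exactly $a$ parts have size three, it is $\max\{k,\lceil(2k+2a-1)/3\rceil\}$. As a consequence,
every claw-free graph $G$ on $n$ vertices satisfies
$\ch(G)\le\max\{\chi(G),\lceil(2n-1)/5\rceil\}$. The first proof uses shifting of set systems,
controlled by an intersection property in the exterior algebra. The second uses a minimal
counterexample and Hall's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and simple, and colours are positive integers. Suppose that each
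vertex $v$ of a graph $G$ has a finite list $L(v)$ of colours. An \emph{$L$-colouring} is a proper
colouring in which each vertex takes a colour from its own list, and $P(G,L)$ is the number of
$L$-colourings. When every list is $\{1,\dots,r\}$, this number is the chromatic polynomial
$P(G,r)$. The \emph{list colour function} $P_\ell(G,r)$, due to Kostochka and Sidorenko
\cite{KS92}, is the minimum of $P(G,L)$ over all assignments of lists of size $r$. The least $r$
with $P_\ell(G,r)>0$ is the \emph{choice number} $\ch(G)$ of Vizing \cite{Viz76} and of Erd\H{o}s,
Rubin and Taylor \cite{ERT80}. The graph is \emph{chromatic-choosable} if $\ch(G)=\chi(G)$. It is
\emph{enumeratively chromatic-choosable} if it has the stronger property that
$P_\ell(G,r)=P(G,r)$ for every $r\ge1$.

We write $K_{s*k}$ for the complete multipartite graph with $k$ parts of size $s$. One of the first
theorems on list colouring says that $\ch(K_{2*k})=k$ \cite{ERT80}. Allred et al.\ \cite{All26}
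asked whether $K_{2*k}$ is enumeratively chromatic-choosable, or at least satisfies
$P_\ell(K_{2*k},k)=k!$. Our main result answers both questions.

\begin{theorem}\label{thm:main}
If $G$ is a complete multipartite graph whose parts have size at most two, then
$P_\ell(G,r)=P(G,r)$ for every $r\ge1$.
\end{theorem}

Chordal graphs \cite{KS92} and cycles \cite{KN16} are among the few classes known to be
enumeratively chromatic-choosable. Donner \cite{Don92} proved that $P_\ell(G,r)=P(G,r)$ for every
graph once $r$ is large enough, and Zhang and Dong \cite{ZD26b} gave a threshold linear in the
maximum degree. They also showed that equality for one value of $r$ need not persist for the
next \cite{ZD26a}. For $K_{2*k}$, equality for all $r$ was known when $k\le2$. Allred et al.\
proved equality at $r=k$ for $k=3,4$, and obtained $P_\ell(K_{2*5},5)\ge59$. By
Theorem~\ref{thm:main}, the value is $120$.

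With parts of size three, even chromatic-choosability can fail. Our second result says exactly
when it fails, and by how much.

\begin{theorem}\label{thm:three}
Let $G$ be a complete $k$-partite graph whose parts have size at most three, and let $a$ be the
number of parts of size three. Then
\[
\ch(G)=\max\Bigl\{k,\ \Bigl\lceil\frac{2k+2a-1}{3}\Bigr\rceil\Bigr\}.
\]
In particular, $G$ is chromatic-choosable if and only if $2a\le k+1$.
\end{theorem}

Gravier and Maffray \cite{GM98} proved chromatic-choosability for $a\le2$ and $k\ge3$. Kierstead
\cite{Kie00} found the formula for $K_{3*k}$, and Ohba \cite{Ohb04} extended it to graphs with no
part of size two. When there are $b$ parts of size two, the general bound of Noel, West, Wu and
Zhu \cite{NWWZ15}, which builds on the proof of Ohba's conjecture \cite{NRW15}, gives
$\max\{k,\lceil(2k+2a+b-1)/3\rceil\}$. Theorem~\ref{thm:three} removes the term $b$.

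Several of our tools are taken from earlier work. Shifting goes back to Erd\H{o}s, Ko and Rado
\cite{EKR61}. Lemma~\ref{lem:shift} is a counting form of the known fact that shifting creates no
rainbow matching \cite{HLS12}; compare \cite{KR16} for matchings in a single graph. The use of the
exterior algebra comes from Kalai's algebraic shifting \cite{Kal02}, and the description of a
shift as a limit of linear maps is also known \cite{Knu14,Woo22}. The new points are to shift the
sets of colours that a part can use, and to compare the outcome with ordinary colourings by a
reflection. For Theorem~\ref{thm:three} we merge vertices and apply Hall's theorem, as in
\cite{NWWZ15,KSW16}, and we carry sums of list sizes through the induction, as in \cite{KMZ14}.
There the new point is the extremal choice of the merges.

\subsection{Overview of the proofs}

In a complete multipartite graph, a colouring is proper exactly when different parts use disjoint
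sets of colours. We therefore replace each part by the families of colour sets that its lists
allow, and count the ways of choosing pairwise disjoint sets. Shifting all these families towards
small colours cannot increase the count.

We then need to know what is left after shifting. Suppose that the two lists of a part have size
$r$ and share $d$ colours. The Staircase Lemma shows that, whichever sequence of shifts is used,
the part ends up with every pair $\{i,j\}$ such that $i<j\le2r-d$ and $i+j\le2r+1$. Independence of
the sequence matters, because one sequence must serve all the parts. Finally, we turn each
ordinary $r$-colouring into a choice of disjoint sets from the shifted families. Where a part
cannot use its ordinary colours directly, we reflect the larger colour $j$ to $2r+1-j$. Reflected
colours exceed $r$ and are distinct for different parts, so no conflict arises.

For Theorem~\ref{thm:three} we allow lists of unequal sizes and take a minimal counterexample. In
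some parts of size three we require two of the vertices to share a colour. An extremal choice of
these merges bounds the overlaps between lists in the remaining parts, and Hall's condition
follows.

\subsection{Notation}

We put $[r]=\{1,\dots,r\}$ and write $\binom{C}{t}$ for the family of $t$-element subsets of $C$.
If $Q$ assigns sets to vertices and $J$ is a set of vertices, then $Q(J)=\bigcup_{v\in J}Q(v)$. An
\emph{SDR} is a system of distinct representatives. The remaining symbols are listed in
Table~\ref{tab:notation}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}>{$}l<{$}p{108mm}@{}}
\toprule
S_{pq} & the shift that moves colour $q$ to the smaller colour $p$\\
\rho(\F_1,\dots,\F_k) & the number of choices of pairwise disjoint sets $F_s\in\F_s$, $s\in[k]$\\
\HH(A,B) & the family of pairs $\{c,c'\}$ with $c\in A$, $c'\in B$ and $c\ne c'$\\
\langle\HH\rangle & the span of the vectors $e_c\wedge e_{c'}$ with $\{c,c'\}\in\HH$\\
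\midrule
k,\ a,\ N & the number of parts, the number of parts of size three, and $k+a$\\
M(z),\ R(z) & for a part $\{x,y,z\}$, the sets $L(x)\cap L(y)$ and $L(z)\cup M(z)$\\
Z,\ t,\ h & the extremal admissible set, its size, and its number of heavy vertices\\
\bottomrule
\end{tabular}
\caption{Symbols for Theorem~\ref{thm:main} (top) and Theorem~\ref{thm:three} (bottom).}
\label{tab:notation}
\end{table}

\section{Main tools}\label{sec:tools}

\subsection{Shifting and disjoint sets}

In this section, a \emph{family} is a finite set of finite sets of colours.

\begin{definition}\label{def:shift}
Let $p<q$ be colours. The family $S_{pq}\F$ is obtained from $\F$ by replacing $F\in\F$ with
$(F\setminus\{q\})\cup\{p\}$ whenever $q\in F$, $p\notin F$, and the new set does not already
belong to $\F$. A family is \emph{shifted} if it is fixed by every $S_{pq}$.
\end{definition}

In a shifted family, an element of a member can be replaced by any smaller colour outside that
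member. Applying this twice, we see that a shifted family $\HH$ of pairs satisfies
\begin{equation}\label{eq:down}
\{i',j'\}\in\HH,\quad i'<j',\quad i<j,\quad i\le i',\quad j\le j'
\qquad\Longrightarrow\qquad\{i,j\}\in\HH .
\end{equation}

\begin{lemma}\label{lem:shift}
For all families $\F_1,\dots,\F_k$ and all $p<q$,
\[
\rho(S_{pq}\F_1,\dots,S_{pq}\F_k)\le\rho(\F_1,\dots,\F_k).
\]
\end{lemma}

\begin{proof}
Fix pairwise disjoint sets $E_1,\dots,E_k$ that avoid $p$ and $q$. It is enough to compare the
numbers of choices with $F_s\setminus\{p,q\}=E_s$ for all $s$. The shift does not affect whether
$E_s$ or $E_s\cup\{p,q\}$ belongs to the $s$th family. Let $\alpha_s,\beta_s\in\{0,1\}$ record
whether $E_s\cup\{p\}$ and $E_s\cup\{q\}$ belong to $\F_s$. The shift changes
$(\alpha_s,\beta_s)$ to
\[
(\alpha'_s,\beta'_s)=(\max\{\alpha_s,\beta_s\},\ \min\{\alpha_s,\beta_s\}).
\]

Now fix the sizes $|F_s\cap\{p,q\}|$ as well. Their sum is at most two. If none of them is $1$, the
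number of choices is unchanged. If exactly one is $1$, at index $s$, the number is again unchanged,
since $\alpha'_s+\beta'_s=\alpha_s+\beta_s$. If two are $1$, at indices $s$ and $u$, the only
factor of the count that can change is $\alpha_s\beta_u+\beta_s\alpha_u$. By the rearrangement
inequality, it is at least $\alpha'_s\beta'_u+\beta'_s\alpha'_u$.
\end{proof}

\begin{lemma}\label{lem:terminal}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given finitely many families, some finite sequence of shifts, applied to all of them, makes
them all shifted.
\item If $|C|=d$ and a sequence of shifts takes $\binom Ct$ to a shifted family, then that family
is $\binom{[d]}t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A shift that changes at least one family lowers the sum of all elements of all members of all
the families. This can happen only finitely often.

(b) The shift $S_{pq}$ takes $\binom Ct$ to $\binom{(C\setminus\{q\})\cup\{p\}}t$ if $q\in C$ and
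$p\notin C$, and fixes it otherwise. So the final family consists of all $t$-element subsets of a
$d$-element set. The only shifted family of this form is $\binom{[d]}t$.
\end{proof}

\subsection{Shifting the pairs allowed by two lists}

\begin{lemma}[Staircase Lemma]\label{lem:staircase}
Let $A$ and $B$ be sets of $r$ colours with $|A\cap B|=d$. Let $\HH^*$ be a shifted family obtained
from $\HH(A,B)$ by any sequence of shifts. Then $\{i,j\}\in\HH^*$ whenever
\begin{equation}\label{eq:stair}
1\le i<j\le2r-d\qquad\text{and}\qquad i+j\le2r+1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i,j$ as in \eqref{eq:stair}, and note that $i\le r$. Choose $n$ with
$A\cup B\subseteq[n]$, and let $e_1,\dots,e_n$ be the standard basis of $V=\mathbb R^n$. Each
family $\HH\subseteq\binom{[n]}2$ determines a subspace $\langle\HH\rangle$ of $\bigwedge^2V$. For
subspaces $U,W$ of $V$, let $U\wedge W$ be the span of the vectors $u\wedge w$ with $u\in U$ and
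$w\in W$. Call $\HH$ \emph{rich} if
\[
\langle\HH\rangle\cap(U\wedge W)\ne\{0\}
\]
for all subspaces $W\subseteq U\subseteq V$ such that $U$ has codimension $i-1$ in $V$ and $W$ has
codimension $j-1$ in $V$. We argue in three steps.

\stepname{The family $\HH(A,B)$ is rich.}
Let $X$ and $Y$ be the coordinate subspaces indexed by $A$ and $B$. Then
$\langle\HH(A,B)\rangle=X\wedge Y$ and $\dim(X+Y)=2r-d\ge j$. Take $U$ and $W$ as above.

\emph{Case 1: $X\cap Y\cap U$ contains a vector $z\ne0$.}
Then $z\wedge v\in X\wedge Y$ for every $v\in X+Y$. Counting dimensions gives
\[
\dim\bigl((X+Y)\cap W\bigr)\ge1,\qquad \dim\bigl((X+Y)\cap U\bigr)\ge j-i+1\ge2 .
\]
If $z\notin W$, take a nonzero $v\in(X+Y)\cap W$. If $z\in W$, take $v\in(X+Y)\cap U$ independent
of $z$. In both cases $z\wedge v$ is a nonzero element of $(X\wedge Y)\cap(U\wedge W)$.

\emph{Case 2: $X\cap Y\cap U=\{0\}$.}
The spaces $X'=X\cap U$ and $Y'=Y\cap U$ have dimension at least $r-i+1\ge1$, and their sum is
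direct. By \eqref{eq:stair},
\[
\dim(X'\oplus Y')\ge2(r-i+1)>j-i=\dim(U/W),
\]
so $X'\oplus Y'$ contains a nonzero vector $w\in W$. Choose nonzero $x\in X'$ and $y\in Y'$ whose
span contains $w$. This span is a plane in $U$, so $x\wedge y=u\wedge w$ for some $u\in U$. Thus
$x\wedge y$ is a nonzero element of $(X\wedge Y)\cap(U\wedge W)$.

\stepname{Shifts preserve richness.}
Let $\HH$ be rich and $\HH'=S_{pq}\HH$. We may assume $q\le n$, as otherwise $\HH'=\HH$. For
$\varepsilon\ne0$, let $g$ be the automorphism of $V$ that sends $e_q$ to $e_p+\varepsilon e_q$
and fixes the other basis vectors. It acts on $\bigwedge^2V$, and $g\langle\HH\rangle$ has the
following basis, with one vector for each member of $\HH$:
\begin{itemize}
\item $e_c\wedge e_{c'}$, for a member $\{c,c'\}$ that does not contain $q$;
\item $e_p\wedge e_q$, if $\{p,q\}$ is a member;
\item $e_q\wedge e_c$, for a member $\{q,c\}$ with $c\ne p$ and $\{p,c\}\in\HH$;
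\item $(e_p+\varepsilon e_q)\wedge e_c$, for a member $\{q,c\}$ with $c\ne p$ and
$\{p,c\}\notin\HH$.
\end{itemize}
In the second item we have divided the image by $\varepsilon$. In the third we have subtracted
$e_p\wedge e_c$ and then divided by $\varepsilon$. As $\varepsilon\to0$, these vectors converge to
a basis of $\langle\HH'\rangle$.

Suppose that $\langle\HH'\rangle\cap(U\wedge W)=\{0\}$ for some $W\subseteq U$ of the prescribed
codimensions. Then the limit vectors are linearly independent modulo $U\wedge W$. Independence is
an open condition, so $g\langle\HH\rangle\cap(U\wedge W)=\{0\}$ for small $\varepsilon\ne0$. Hence
\[
\langle\HH\rangle\cap(g^{-1}U\wedge g^{-1}W)=\{0\},
\]
which is impossible because $\HH$ is rich.

\stepname{A rich shifted family contains $\{i,j\}$.}
By the first two steps, $\HH^*$ is rich. Take $U=\operatorname{span}(e_i,\dots,e_n)$ and
$W=\operatorname{span}(e_j,\dots,e_n)$. Then $U\wedge W$ is spanned by the vectors
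$e_{i'}\wedge e_{j'}$ with $i\le i'<j'$ and $j'\ge j$. Two coordinate subspaces meet nontrivially
only if they share a basis vector. So some such pair $\{i',j'\}$ belongs to $\HH^*$, and
\eqref{eq:down} gives $\{i,j\}\in\HH^*$.
\end{proof}

\section{Main results: parts of size at most two}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identical lists show that $P_\ell(G,r)\le P(G,r)$. Let $L$ be any assignment of lists of size $r$,
and number the parts of $G$ from $1$ to $k$. We must prove that $P(G,L)\ge P(G,r)$.

\stepname{From colourings to disjoint sets.}
If the $s$th part is $\{x,y\}$, put $C_s=L(x)\cap L(y)$ and
\[
\F_s^0=\binom{C_s}1,\qquad \F_s^1=\HH\bigl(L(x),L(y)\bigr),\qquad \F_s^2=\binom{C_s}2 .
\]
If it is $\{x\}$, put $C_s=L(x)$, $\F_s^0=\binom{C_s}1$ and $\F_s^1=\F_s^2=\varnothing$. Let
$d_s=|C_s|$.

The number of ways to colour the $s$th part from its lists, using exactly the colours of a set $F$,
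equals the number of labels $\tau\in\{0,1,2\}$ with $F\in\F_s^\tau$. Indeed, a pair in $\F_s^1$
can be placed on $x,y$ in both orders if it lies in $C_s$, and in just one order otherwise.
Therefore
\begin{equation}\label{eq:sum}
P(G,L)=\sum_{(\tau_1,\dots,\tau_k)\in\{0,1,2\}^k}\rho(\F_1^{\tau_1},\dots,\F_k^{\tau_k}).
\end{equation}

\stepname{Shifting the families.}
By Lemma~\ref{lem:terminal}(a), one sequence of shifts takes every $\F_s^\tau$ to a shifted family
$\mathcal G_s^\tau$. Define a \emph{system} to be a choice, for each $s\in[k]$, of a label $\tau_s$
and a set $F_s\in\mathcal G_s^{\tau_s}$, such that $F_1,\dots,F_k$ are pairwise disjoint. By
\eqref{eq:sum} and Lemma~\ref{lem:shift}, there are at most $P(G,L)$ systems.
Lemmas~\ref{lem:terminal}(b) and~\ref{lem:staircase} give the following two facts.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item $\mathcal G_s^0=\binom{[d_s]}1$ and, for a part of size two,
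$\mathcal G_s^2=\binom{[d_s]}2$.
\item For a part of size two, $\mathcal G_s^1$ contains every pair $\{i,j\}$ with
$i<j\le2r-d_s$ and $i+j\le2r+1$.
\end{enumerate}

\stepname{Reflecting an ordinary colouring.}
Let $f\colon V(G)\to[r]$ be a proper colouring. We build a system from $f$. For $j\in[r]$, write
$\bar\jmath=2r+1-j$.

A part $\{x\}$ receives the label $0$ and the set $\{f(x)\}$, which is allowed since $d_s=r$. For
each part $\{x,y\}$, fix an order of its two vertices that does not depend on $f$. Let
$i=\min\{f(x),f(y)\}$ and $j=\max\{f(x),f(y)\}$, and choose as follows.
\[
\begin{array}{lcc}
\toprule
\text{condition}&\tau_s&F_s\\
\midrule
f(x)<f(y)&1&\{i,j\}\\
f(x)=f(y)\text{ and }j\le d_s&0&\{j\}\\
f(x)>f(y)\text{ and }j\le d_s&2&\{i,j\}\\
f(x)\ge f(y)\text{ and }j>d_s&1&\{i,\bar\jmath\}\\
\bottomrule
\end{array}
\]
In every row $F_s\in\mathcal G_s^{\tau_s}$. The first row follows from (G2), since
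$j\le r\le2r-d_s$. The next two follow from (G1). The last follows from (G2), since
\[
i\le r<\bar\jmath\le2r-d_s\qquad\text{and}\qquad i+\bar\jmath\le j+\bar\jmath=2r+1 .
\]

Each $F_s$ consists of colours that $f$ uses on the $s$th part and reflections of such colours.
Different parts use disjoint subsets of $[r]$, and reflection maps $[r]$ injectively to
$\{r+1,\dots,2r\}$. So the sets $F_s$ are pairwise disjoint, and we have a system.

This system determines $f$. The label identifies the row of the table, except that the first and
last rows are distinguished by whether $F_s$ has an element greater than $r$. The row and the set
$F_s$ then determine $f(x)$ and $f(y)$. Hence there are at least $P(G,r)$ systems, and
$P(G,L)\ge P(G,r)$.
\end{proof}

\begin{corollary}\label{cor:alpha}
If $G$ has independence number at most two and $r\ge k=\chi(G)$, then
$P_\ell(G,r)\ge r(r-1)\cdots(r-k+1)$. In particular, $G$ has at least $k!$ colourings from any
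lists of size $k$.
\end{corollary}

\begin{proof}
Add all edges between different classes of a $k$-colouring, obtaining a graph $G^+$ to which
Theorem~\ref{thm:main} applies. Then $P_\ell(G,r)\ge P_\ell(G^+,r)=P(G^+,r)$, and
$r(r-1)\cdots(r-k+1)$ colourings of $G^+$ are constant on every part.
\end{proof}

\section{Parts of size three}\label{sec:three}

We call a part of size three a \emph{triple}. We use Hall's theorem \cite{Hall35} in this form: if
a finite indexed family of finite sets has no SDR, then some set $D$ contains more than $|D|$
members of the family as subsets.

\subsection*{The minimal counterexample}

The upper bound in Theorem~\ref{thm:three} will follow from a statement about lists of unequal
sizes.

\begin{theorem}\label{thm:sums}
Let $G$ be a complete $k$-partite graph with parts of size at most three and with exactly $a$
triples, and put $N=k+a$. Suppose that
\[
|L(v)|\ge k\ \text{ for every vertex }v,\qquad
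\sum_{v\in T}|L(v)|\ge2N-1\ \text{ for every triple }T.
\]
Then $G$ has an $L$-colouring.
\end{theorem}

Assume that this is false, and fix a counterexample $(G,L)$ with $k$ as small as possible. The
graph with no vertices is colourable, so $k\ge1$.

\begin{lemma}\label{lem:common}
No colour lies in all the lists of a part of size two or three.
\end{lemma}

\begin{proof}
Otherwise give that colour to the whole part, delete the part, and remove the colour from the
other lists. It suffices to check that the smaller instance satisfies the hypotheses. Every list
keeps at least $k-1$ colours.

If the deleted part is a triple, then $2N-1$ falls by four, while the sum of the list sizes on any
other triple falls by at most three. Hence no triple has a common colour. If the deleted part has
size two, then $2N-1$ falls by two. By what we have just proved, each sum falls by at most two.
\end{proof}

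For a triple $T=\{x,y,z\}$, put $M(z)=L(x)\cap L(y)$ and $R(z)=L(z)\cup M(z)$. By
Lemma~\ref{lem:common}, $M(z)$ is disjoint from $L(z)$, and $M(x),M(y),M(z)$ are pairwise disjoint.
Consequently
\begin{align}
|L(x)\cup L(y)|+|R(z)|&=\sum_{v\in T}|L(v)|\ge2N-1,\label{eq:pair}\\
|L(T)|+|M(T)|&=\sum_{v\in T}|L(v)|\ge2N-1.\label{eq:triple}
\end{align}
Call $z$ \emph{heavy} if $|R(z)|\ge N$. By \eqref{eq:pair},
\begin{equation}\label{eq:heavy}
|L(x)\cup L(y)|<N\quad\Longrightarrow\quad z\text{ is heavy}.
\end{equation}

\begin{definition}\label{def:adm}
Let $Z$ be a set of vertices taken from the triples, with at most one from each. It is
\emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item the sets $M(z)$, $z\in Z$, have an SDR; and
\item $|R(J)|\ge k+|J|$ for every nonempty $J\subseteq Z$.
\end{enumerate}
\end{definition}

Placing $z$ in $Z$ will mean that the other two vertices of its triple receive the same colour.
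The empty set is admissible. Choose an admissible set $Z$ whose number $h$ of heavy vertices is
maximum and, subject to this, whose size $t$ is maximum. A triple is \emph{merged} if it meets $Z$,
and \emph{unmerged} otherwise.

\begin{lemma}\label{lem:unmerged}
Let $T$ be an unmerged triple. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|M(z)|\le h$ for every heavy $z\in T$;
\item $|M(T)|\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ is unmerged, $t<a\le k$.

(a) Suppose that $|M(z)|>h$. Then $z$ together with the $h$ heavy vertices of $Z$ satisfies (A1).
It also satisfies (A2), because each nonempty subset $J$ contains a heavy vertex, so that
$|R(J)|\ge k+a\ge k+|J|$. This contradicts the maximality of $h$.

(b) Let $C$ be the set of $t$ representatives in an SDR given by (A1). Call $z\in T$
\emph{exposed} if $M(z)\not\subseteq C$. It is enough to show that the sets $M(z)$ of the exposed
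vertices have total size at most $t$.

Let $z$ be exposed. Then $Z\cup\{z\}$ satisfies (A1), so by the choice of $Z$ it violates (A2).
Thus some $J_z\subseteq Z$ has $|R(J_z)\cup R(z)|\le k+|J_z|$. This set is nonempty because
$|R(z)|\ge k+1$. Applying (A2) to $J_z$, we obtain
\[
|R(J_z)|=k+|J_z|\qquad\text{and}\qquad R(z)\subseteq R(J_z).
\]
In particular, $|M(z)|\le|J_z|$. Also $|R(J_z)|\le k+t<N$, so $J_z$ has no heavy vertex.

It remains to prove that the sets $J_z$ are pairwise disjoint. Suppose that $x,y\in T$ are distinct
exposed vertices with $J_x\cap J_y\ne\varnothing$. Using (A2) for $J_x\cap J_y$, we get
\begin{align*}
|L(x)\cup L(y)|&\le|R(J_x)|+|R(J_y)|-|R(J_x\cap J_y)|\\
&\le k+|J_x\cup J_y|\ \le\ k+t-h\ <\ N .
\end{align*}
By \eqref{eq:heavy} the third vertex of $T$ is heavy, so (a) gives $|L(x)\cap L(y)|\le h$. Hence
$2k\le|L(x)|+|L(y)|\le k+t$, contrary to $t<k$.
\end{proof}

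Form an indexed family $\mathcal A$ as follows. A merged triple, with vertex $z\in Z$, supplies the
two sets $L(z)$ and $M(z)$. Every other part supplies the lists of its vertices. Only the $a-t$
unmerged triples supply three sets, so $\mathcal A$ has at most $2k+a-t$ members.

\begin{proposition}\label{prop:sdr}
The family $\mathcal A$ has an SDR.
\end{proposition}

\begin{proof}
If not, Hall's theorem gives a set $D$ of colours that contains $\nu>|D|$ members of $\mathcal A$.
Say that a part \emph{contributes} the number of its sets that lie in $D$.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item \emph{Every part contributes at most two.}\\
If an unmerged triple $T$ contributed three, then \eqref{eq:triple} and
Lemma~\ref{lem:unmerged}(b) would give
\[
|D|\ge|L(T)|\ge2k+2(a-t)-1\ge2k+a-t\ge\nu .
\]

\item \emph{A part of size two contributes at most one.}\\
By (C1), $|D|<\nu\le2k$. The two lists of such a part are disjoint by Lemma~\ref{lem:common}, and
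each has at least $k$ colours. So they do not both lie in $D$. It follows that
$|D|<\nu\le k+a=N$.

\item \emph{An unmerged triple contributes at most one.}\\
Since $|D|<N$, a merged triple whose vertex in $Z$ is heavy contributes at most one. Therefore
$\nu\le N-h$. Suppose that $\{x,y,z\}$ is unmerged and $L(x)\cup L(y)\subseteq D$. Then $z$ is
heavy by \eqref{eq:heavy}, and Lemma~\ref{lem:unmerged}(a) gives the contradiction
\[
|D|\ge|L(x)|+|L(y)|-|M(z)|\ge2k-h\ge N-h\ge\nu .
\]
\end{enumerate}
Put $J=\{z\in Z:R(z)\subseteq D\}$. By (C1)--(C3), only the triples meeting $J$ contribute two, so
$|D|<\nu\le k+|J|$. In view of (A2), this forces $J=\varnothing$. Then $|D|<k$, so $D$ contains no
list $L(v)$. All $\nu$ members inside $D$ are therefore of the form $M(z)$ with $z\in Z$, and (A1)
gives $|D|\ge\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take an SDR of $\mathcal A$. In a merged triple $\{x,y,z\}$ with $z\in Z$, give $x$ and $y$ the
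representative of $M(z)$. Give every other vertex the representative of its list. This is an
$L$-colouring of $G$, so $(G,L)$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lists of the stated size satisfy the hypotheses of Theorem~\ref{thm:sums}, which proves the upper
bound.

The lower bound comes from a standard construction; see \cite{Ohb04,NWWZ15}. Clearly
$\ch(G)\ge k$. Suppose that $r\ge k$ and $3r\le2(N-1)$. Arrange $N-1$ colours in a cycle and take
three consecutive arcs of $r$ colours each. No colour lies in all three arcs. Use them as the
lists on every triple, and give each remaining vertex any $r$ of the same $N-1$ colours. A
colouring needs two colours on each triple and one on each other part, so it needs $N$ colours in
all. Hence $\ch(G)>r$.
\end{proof}

\subsection*{Claw-free graphs}

Gravier and Maffray conjectured that every claw-free graph is chromatic-choosable, and proved this
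for graphs with at most $2\chi+2$ vertices \cite{GM98}. Chudnovsky and Seymour \cite{CS10} bounded
the choice number of a claw-free graph on $n$ vertices by the larger of $\chi$ and about $n/2$. We
do not settle the conjecture, but Theorem~\ref{thm:three} improves the ratio in both results.

\begin{corollary}\label{cor:claw}
Every claw-free graph $G$ on $n\ge1$ vertices satisfies
$\ch(G)\le\max\{\chi(G),\lceil(2n-1)/5\rceil\}$. In particular, $G$ is chromatic-choosable if
$n\le(5\chi(G)+1)/2$.
\end{corollary}

\begin{proof}
Let $k$ be the stated maximum. We balance a $k$-colouring by the usual exchange argument for
claw-free graphs \cite{dW85}. Choose a proper $k$-colouring, with empty classes allowed, that
minimises the sum of the squares of the class sizes. Any two classes induce a union of paths and
even cycles. If their sizes differed by two or more, some path would have one more vertex in the
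larger class, and swapping the colours on it would reduce the sum. So the class sizes differ by at
most one.

Since $n\le(5k+1)/2\le3k$, every class has size at most three, and the number of classes of size
three is $a=\max\{0,n-2k\}\le(k+1)/2$. Thus $G$ is a subgraph of a complete $k$-partite graph that
is $k$-choosable by Theorem~\ref{thm:three}.
\end{proof}

\end{document}
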